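\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\vD}{\boldsymbol{\Delta}}
\newcommand{\gev}{\,\mathrm{GeV}}
\newcommand{\mev}{\,\mathrm{MeV}}

\title{A sum rule for timelike Compton scattering\\
in untagged ultraperipheral collisions at LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The interference of timelike Compton scattering with two-photon fusion
makes exclusive lepton pair production charge asymmetric. The usual
analysis of this asymmetry needs the recoil of an identified target,
which is not measured in heavy ion collisions. We calculate the asymmetry
of the full process $A_1A_2\to A_1\,\ell^-\ell^+A_2$ to first order in
the inverse lepton transverse momentum. Both ions act as targets, and we
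include the transverse momentum and polarization of the photons, the
impact parameter selection and the Coulomb correction. The mean
difference of the squared transverse momenta of the two leptons is linear
in $\sin^2\theta$. Its intercept is a QED term. Its slope is the overlap
of the photon flux, the charge density and the real part of the Compton
amplitude. The interference between the two ions and gluon transversity
both drop out of the slope, and no model of parton distributions enters.
\end{abstract}

\section{Introduction}

Generalized parton distributions (GPDs) describe where quarks and gluons
of given momentum are located inside a hadron \cite{GPD}. Besides deeply
virtual Compton scattering (DVCS), they govern timelike Compton scattering
(TCS), $\gamma p\to\gamma^*p$, in which a photon of large mass $Q'$ decays
into leptons \cite{TCS}. As in the older proposal for measuring the
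forward Compton amplitude \cite{BHP}, one observes the interference with
the Bethe-Heitler (BH) process, which is odd under the exchange of the
leptons. Loop and kinematic power corrections to TCS have been calculated
\cite{NLO}, and the first data agree with expectations based on DVCS
\cite{CLAS}.

Pire, Szymanowski and Wagner proposed to take this program to small
skewness with ultraperipheral collisions at LHC \cite{PSW}. They left open
whether the interference can be detected, and they pointed to nuclei as a
further subject. Later estimates of the interference \cite{UPC} fold the
$\gamma p$ cross section with a flux of collinear unpolarized photons. The
Compton cross section has also been modelled at high energy for protons
and nuclei \cite{kT}.

Folding with a flux is not adequate for two heavy ions. The ions are not
detected, and either of them can be the target. The photon has a
transverse momentum comparable to the nuclear recoil, so that the recoil
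cannot be reconstructed from the leptons. The photon is also linearly
polarized. Finally, Coulomb rescattering produces a charge asymmetry at
the same power of $1/Q'$ as TCS. Each of these effects is known in a
neighbouring problem. Impact parameter and polarization have been studied
in two-photon fusion \cite{BW}, and the interference of the two targets in
vector meson production \cite{KN}. Charge asymmetries of pion pairs have
been considered in $e^+e^-$ collisions \cite{GSS} and, in model
calculations which are the closest to our setting, in ultraperipheral
collisions \cite{pions}. The Coulomb asymmetry on a single nucleus was
obtained in Refs.~\cite{BG,LMS,DLMR}, and Ref.~\cite{LMS} compares it with
a Compton term below the pion threshold.

We include all these effects in the amplitude (\ref{w}) and show that the
Compton form factor can nevertheless be extracted from the lepton momenta
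alone. The main result is the sum rule (\ref{main}), (\ref{ST}). To our
knowledge it is new, as is the angular distribution (\ref{harm}).

The process is $A_1A_2\to A_1\,\ell^-(k)\,\ell^+(k')\,A_2$, with ion 1
moving along $+z$. The pair has mass $Q'$ and rapidity $Y$, and the
leptons have rapidities $y$ and $y'$. We define
\begin{equation}
\vv q=\vv k_T+\vv k'_T,\qquad \vv P=\tfrac12(\vv k_T-\vv k'_T),\qquad
\cos\theta=\tanh\frac{y-y'}{2},\qquad \varphi=\varphi_P-\varphi_q .
\end{equation}
Exchanging the leptons reverses $\vv P$ and $\cos\theta$. For $q\ll P$ one
has $P=\frac12Q'\sin\theta$. The observable of interest is
\begin{equation}
\delta=k_T^2-k_T'^2=2\,\vv q\cdot\vv P .
\end{equation}
Ion $i$ has charge $Z_i$, mass $M_i$ and Lorentz factor $\gamma_i$. In its
rest frame it transfers a longitudinal momentum $\kappa_i$, with
\begin{equation}
\kappa_{1,2}=\frac{Q'e^{\pm Y}}{2\gamma_{1,2}},\qquad
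\tau_i=\frac{\kappa_i}{M_i}=\frac{Q'^2}{s_i}\ll1 ,
\end{equation}
where $s_i$ is the squared photon-ion energy when ion $i$ is the target.

We take spherical spin-zero nuclei of radius $R$. As usual \cite{BW,neutrons},
they follow straight lines at transverse positions $\vv x_1$ and $\vv x_2$,
and an event class is specified by a probability $\Gamma(b)$, with
$b=|\vv x_2-\vv x_1|$. This function describes the hadronic veto and any
requirement on forward neutrons. It is arbitrary, except that it vanishes
when the nuclei overlap. We neglect the lepton mass and expand in
$\epsilon=1/(PR)$, which is about $0.03$ for lead at $P=1\gev$. We count
$Z\alpha$ as a number of order one.

\section{The various contributions}

An amplitude with $n$ photons attached to the lepton line acquires a
factor $(-1)^n$, up to a common sign, when the leptons are exchanged. The
BH amplitude has $n=2$. Its square is exactly even, including all power
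corrections, so that the asymmetry requires this amplitude only at leading
power. At relative order $\epsilon$ it interferes with TCS ($n=1$) and with
the first Coulomb correction ($n=3$). Since the pair is a neutral dipole of
size $1/P$, every additional photon costs a factor $Z\alpha\,\epsilon$
\cite{HKS}, as one also sees in Eq.~(\ref{volkov}) below. Terms with
$n\ge4$ therefore do not contribute at our order.

\subsection{The Bethe-Heitler contribution}

Let $F_i(t)$ be the charge form factor, with $F_i(0)=Z_i$. The field of
ion $i$ at a transverse point $\vv x$ is
\begin{equation}
\vv E_i=-\nabla V_i,\qquad
V_i(\vv x)=\int\!\frac{d^2\Delta}{(2\pi)^2}\,
e^{i\vD\cdot(\vv x-\vv x_i)}\,\frac{F_i(t)}{-t},\qquad
t=-\vD^2-\kappa_i^2 .
\end{equation}
It is curl free and obeys Gauss's law in the form
\begin{equation}
\nabla\cdot\vv E_i=g_i\equiv\rho_i-\kappa_i^2V_i ,
\label{gauss}
\end{equation}
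where the charge density $\rho_i$ is the Fourier transform of $F_i$. We
write $\vv x-\vv x_i=r_i\vv n_i$ with $|\vv n_i|=1$. For $r_i>R$ one has
$\rho_i=0$ and $V_i=Z_iK_0(\kappa_ir_i)/2\pi$. The number of photons per
unit area and per logarithmic energy interval is $I_i=4\alpha\vv E_i^2$.
For any transverse vector we set $X_\pm=X_x\pm iX_y$.

We use light-front perturbation theory \cite{BKS} in the rest frame of
ion 2, where the longitudinal coordinate $\zeta$ acts as time. A photon of
energy $\omega$ from ion 1 creates leptons with energy fractions
$u=\frac12(1+\cos\theta)$ and $v=1-u$. Their reduced mass is
$\mu=uv\omega$, and the light-front energy of their relative motion is
$P^2/2\mu=\kappa_2$. The creation vertex is $-(P^2/2\mu)\,\psi(\vv P)$,
where
\begin{equation}
\psi(\vv P)=C\sqrt{uv}\left[u\,\frac{E_{1-}}{P_-}
-v\,\frac{E_{1+}}{P_+}\right]
\label{psi}
\end{equation}
is the standard photon wave function and $C$ is a constant. This is for
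one of the two allowed lepton helicity configurations. The other follows
from $u\leftrightarrow v$.

Let $U(\vv x,\zeta)$ be the potential energy of $\ell^-$ in the field of
ion 2, and $\vv f=-\nabla U$ the transverse force. A pair with separation
$\vv l$ has potential energy
$U(\vv x+v\vv l,\zeta)-U(\vv x-u\vv l,\zeta)\simeq-\vv f\cdot\vv l$.
Over the formation length $1/\kappa_2$ the separation reaches only
$l\sim P/(\mu\kappa_2)\sim1/P$. Higher terms in $\vv l$ and the transverse
motion of the centre of mass are thus suppressed by a further power of
$\epsilon$ at each order in $U$.

The Schr\"odinger equation with a uniform force has the exact solution
$e^{i\vv p(\zeta)\cdot\vv l-i\Phi(\zeta)}$, of Volkov type \cite{BKS}. For
final relative momentum $\vv P$,
\begin{equation}
\vv p=\vv P-\vv a,\qquad \vv a(\zeta)=\int_\zeta^\infty\!\vv f\,d\zeta',
\qquad
\Phi=\kappa_2\zeta-\int_\zeta^\infty\frac{p^2-P^2}{2\mu}\,d\zeta' .
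\end{equation}
Since $d\Phi/d\zeta=p^2/2\mu$, an integration by parts gives the
production amplitude at the point $\vv x$,
\begin{equation}
\mathcal A(\vv x)=i\int d\zeta\,e^{i\Phi}\,\frac{p^2}{2\mu}\,\psi(\vv p)
=-\int d\zeta\,e^{i\Phi}\,\frac{d\psi(\vv p)}{d\zeta},
\label{volkov}
\end{equation}
with the vertex switched off adiabatically at infinity. The expansion
parameter is $a/P\sim Z\alpha\,\epsilon$.

We shall write every contribution in the form
\begin{equation}
\mathcal A=-e^2C\sqrt{uv}\left[u\,\frac{w_-}{P_-^2}
-v\,\frac{w_+}{P_+^2}\right].
\label{form}
\end{equation}
To first order in the force we use
$\int d\zeta\,e^{i\kappa_2\zeta}\,\vv f=-e^2\vv E_2$ and find
$\mathcal A=e^2\vv E_2\cdot\nabla_P\psi$. This is the BH amplitude,
\begin{equation}
w_\pm\big|_{BH}=B_\pm\equiv E_{1\pm}E_{2\pm}.
\end{equation}
With $\partial_\pm=\partial_x\pm i\partial_y$, a curl-free field obeys
$\partial_\mp E_\pm=\nabla\cdot\vv E$. Hence
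\begin{equation}
\partial_\mp B_\pm=G_\pm,\qquad \vv G=g_2\vv E_1+g_1\vv E_2 .
\label{key}
\end{equation}
The fields extend far outside the nuclei. This particular derivative of
their product, however, is confined to the nuclei up to terms in
$\kappa_i^2$. The sum rule rests on this fact.

\subsection{The Compton amplitude}

For transverse photons with polarization indices $j,l$, the invariant
amplitude for $\gamma A\to\gamma^*A$ is
\begin{equation}
\mathcal M^{jl}=e^2\left[\mathcal H\,\delta^{jl}
+\mathcal H_T\left(\frac{2\Delta^j\Delta^l}{\vD^2}-\delta^{jl}\right)\right].
\end{equation}
At leading twist and lowest order in $\alpha_s$, with
$\eta=\tau/(2-\tau)$,
\begin{equation}
\mathcal H=\sum_q e_q^2\int_{-1}^1dx
\left(\frac1{-\eta-x-i0}-\frac1{-\eta+x-i0}\right)H^q(x,\eta,t),
\end{equation}
while $\mathcal H_T$ starts at order $\alpha_s$ and involves gluon
transversity \cite{TCS}. We do not use these approximations. Both form
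factors stand for the complete hadronic amplitudes. The amplitude for a
longitudinal final photon is smaller by $\Delta/Q'$ and lies beyond our
accuracy. The virtuality of the incoming photon, of order $1/b^2$, is
negligible.

In position space we define
\begin{equation}
\hat h_i^{jl}=\int\!\frac{d^2\Delta}{(2\pi)^2}\,
e^{i\vD\cdot(\vv x-\vv x_i)}\,\frac{\tau_i\mathcal M_i^{jl}}{e^2}
=h_i(r_i)\,\delta^{jl}+h_{Ti}(r_i)\,(2n_i^jn_i^l-\delta^{jl}).
\end{equation}
Thus $h_i$ is the Fourier transform of $\tau_i\mathcal H_i$. Both $h_i$
and $h_{Ti}$ vanish outside the nucleus.

The amplitude for the photon to scatter on ion 2 at $\vv x$ is the Fourier
transform of $i\mathcal M_2/2s_2$, that is $ie^2\hat h_2/2Q'^2$.
Propagation from the scattering point to the creation vertex supplies the
factor $i\kappa_2\psi\int_0^\infty d\zeta\,e^{i\kappa_2\zeta}=-\psi$, with
$\psi$ evaluated for the polarization of the scattered photon. Comparing
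with Eq.~(\ref{form}) and using $P_+P_-=\frac14Q'^2\sin^2\theta$, we obtain
\begin{equation}
w_\pm\big|_{TCS}=\frac{iP_\pm}{2Q'^2}\,(\hat h_2\vv E_1)_\pm
=\frac{i\sin^2\theta}{8P_\mp}\,(\hat h_2\vv E_1)_\pm .
\label{wT}
\end{equation}

\subsection{The Coulomb correction}

We now take Eq.~(\ref{volkov}) to second order in the force, dropping the
label 2 for the moment. For a spherical nucleus $\vv f=f\vv n$ and
$\vv a=a\vv n$. With $\beta(\zeta)=\int_\zeta^\infty a\,d\zeta'$, the
required expansions are
\begin{equation}
\Phi=\kappa\zeta+\kappa\beta\left(\frac{n_+}{P_+}+\frac{n_-}{P_-}\right)+\dots,
\qquad
-\frac{d}{d\zeta}\frac1{p_\pm}=\frac{fn_\pm}{P_\pm^2}
\left(1+\frac{2an_\pm}{P_\pm}+\dots\right).
\end{equation}
Their product gives
\begin{equation}
w_\pm\big|_{C}=\frac i8\,E_{1\pm}
\left(\frac{c}{P_\mp}+\frac{n_\pm^2\,d}{P_\pm}\right),
\label{wC}
\end{equation}
where
\begin{equation}
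c(r)=-\frac{8\kappa}{e^2}\int d\zeta\,e^{i\kappa\zeta}f\beta,\qquad
d(r)=\frac{8i}{e^2}\int d\zeta\,e^{i\kappa\zeta}\,(2fa+i\kappa f\beta).
\label{cd}
\end{equation}
Both integrals converge absolutely. The term $c$ has the same azimuthal
structure as the helicity conserving part of Eq.~(\ref{wT}), and so it
imitates TCS. It differs by the absence of the factor $\sin^2\theta$.

Only the real parts of $c$ and $d$ will be needed. For $r>R$, with
$\varrho=\sqrt{r^2+\zeta^2}$,
\begin{equation}
f=-\frac{Z\alpha\,r}{\varrho^3},\qquad
a=-\frac{Z\alpha}{r}\Big(1-\frac\zeta\varrho\Big),\qquad
\beta=-\frac{Z\alpha}{r}(\varrho-\zeta).
\end{equation}
The integrals
$\int d\zeta\,\cos(\kappa\zeta)/\varrho^2=\pi e^{-\kappa r}/r$ and
$\int d\zeta\,\zeta\sin(\kappa\zeta)/\varrho^4=\pi\kappa e^{-\kappa r}/2r$
then yield
\begin{equation}
\re c=-2Z^2\alpha\kappa\,\frac{e^{-\kappa r}}{r},\qquad \re d=0
\qquad(r>R).
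\label{out}
\end{equation}
For a non-negative spherical charge density, $|f|$ nowhere exceeds its
value for a point charge. The same is then true of $|\beta|$, and
Eq.~(\ref{cd}) implies
\begin{equation}
|\re c(r)|\le\frac{2Z^2\alpha\kappa}{r}
\label{bound}
\end{equation}
for all $r$ and any such profile.

\subsection{The interference term}

The terms in which ion 1 is the target follow from the reflection
$z\to-z$. It interchanges the ions, interchanges $u$ and $v$, and reverses
the lepton helicities. The form (\ref{form}) is therefore preserved up to
an overall phase. That phase is fixed by the BH term, which is symmetric
in the two ions and must be counted once. Altogether,
\begin{align}
w_\pm&=B_\pm+\frac i8\left(\frac{T_\pm}{P_\mp}+\frac{D_\pm}{P_\pm}\right),
\nonumber\\
\vv T&=\sin^2\theta\,(\hat h_2\vv E_1+\hat h_1\vv E_2)
+c_2\vv E_1+c_1\vv E_2,
\label{w}\\
D_\pm&=d_2\,n_{2\pm}^2E_{1\pm}+d_1\,n_{1\pm}^2E_{2\pm}.
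\nonumber
\end{align}
We denote Fourier transforms by
$\tilde w(\vv q)=\int d^2x\,e^{-i\vv q\cdot\vv x}w(\vv x)$. Squaring
Eq.~(\ref{form}) and summing over helicities, we find
\begin{align}
\frac{d\sigma}{d^2b\,dY\,dQ'^2\,d\cos\theta\,d\varphi_P\,d^2q}
=\frac{4\alpha^4}{\pi^2Q'^4\sin^2\theta}
\Big\{&\frac{1+\cos^2\theta}{2}\big(|\tilde w_+|^2+|\tilde w_-|^2\big)
\nonumber\\
&-\sin^2\theta\;\re\big(\tilde w_+\tilde w_-^*\,e^{-4i\varphi_P}\big)\Big\}.
\label{xs}
\end{align}
This gives the even part of the cross section at leading order and the odd
part at order $\epsilon$. The normalization is fixed by the equivalent
photon formula for the integrated BH rate,
\begin{equation}
\frac{d\sigma_{BH}}{dY\,dQ'^2\,d\cos\theta}
=\frac{2\pi\alpha^2}{Q'^4}\,\frac{1+\cos^2\theta}{\sin^2\theta}\,\mathcal L,
\qquad
\mathcal L=\int d^2b\;\Gamma(b)\int d^2x\;I_1I_2 .
\label{rate}
\end{equation}

Let us weight Eq.~(\ref{xs}) with $\delta=q_+P_-+q_-P_+$ and average over
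$\varphi_P$. The odd part of the last term contains only the third and
fifth harmonics of $\varphi_P$, and it drops out. In the other terms the
average of $\delta/P_\mp$ is $q_\pm$. By Eq.~(\ref{key}) we have
$q_\mp\tilde B_\pm=-i\tilde G_\pm$. Likewise
$q_\pm\tilde B_\pm=-i\tilde J_\pm$, with $J_\pm=\partial_\pm B_\pm$. Hence
\begin{equation}
\int\frac{d\varphi_P}{2\pi}\;\delta\;|\tilde w_\pm|^2
=\frac14\,\re\big[i\tilde B_\pm^*(q_\pm\tilde T_\pm+q_\mp\tilde D_\pm)\big]
=-\frac14\,\re\big[\tilde G_\pm^*\tilde T_\pm
+\tilde J_\pm^*\tilde D_\pm\big].
\label{moment}
\end{equation}

Two known results check the signs and normalizations. Take a single target
and an unpolarized plane wave photon, so that $\vv q=\vD$, and let
$\kappa\ll\Delta$. Write the distribution as $1+a_1\cos\varphi+\dots$, so
that the mean of $\delta$ is $a_1\Delta P$. The Compton term in
Eq.~(\ref{moment}) gives
\begin{equation}
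a_1\big|_{TCS}=-\frac{\Delta\sin\theta}{2Q'}\,\frac{\tau\,\re\mathcal H}{F}.
\label{a1fixed}
\end{equation}
This is the ratio of the interference and BH cross sections of
Refs.~\cite{TCS,PSW} for $\tau\ll1$ and $F_2=0$, where their
$\tilde M^{--}$ equals $2(\Delta/M)F\mathcal H$.

For a point charge, Eq.~(\ref{out}) gives
$\re\tilde c=-4\pi Z^2\alpha\kappa/\Delta$, and therefore
\begin{equation}
a_1\big|_C=-\frac{\Delta}{4P}\,\frac{\re\tilde c}{Z}
=\frac{\pi Z\alpha\,\kappa}{P}.
\end{equation}
The ratio of Eqs.~(27) and (25) of Ref.~\cite{LMS}, which were derived
from Dirac-Coulomb wave functions, is
$\frac\pi2Z\alpha\,\vartheta\cos\varphi$ for massless leptons. Here
$\vartheta=P/\mu=2\kappa/P$ is the opening angle of the pair, so that the
two results agree.

\section{The sum rule}

\subsection{Integration over the pair momentum}

We integrate Eq.~(\ref{moment}) over $\vv q$ with Parseval's identity,
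integrate over $b$ with the weight $\Gamma$, and divide by the rate
(\ref{rate}). The vector $\vv G$ is real, and $J_-=J_+^*$. At fixed $Y$,
$Q'$ and $|\cos\theta|$ the result is
\begin{equation}
\boxed{\;\big\langle k_T^2-k_T'^2\big\rangle
=-\frac{\alpha}{\mathcal L}\,\big(S_T\sin^2\theta+S_C\big)\;}
\label{main}
\end{equation}
with the $\theta$ independent coefficients
\begin{align}
S_T&=4\alpha\int d^2b\;\Gamma\int d^2x\;
\vv G\cdot(\re\hat h_2)\vv E_1+(1\leftrightarrow2),
\label{STfull}\\
S_C&=4\alpha\int d^2b\;\Gamma\int d^2x\,
\Big[\vv G\cdot\vv E_1\,\re c_2
+\re(J_-E_{1+}n_{2+}^2)\,\re d_2\Big]+(1\leftrightarrow2).
\label{SC}
\end{align}
The Coulomb term $S_C$ depends only on the charge distributions and on
$\Gamma$. It can be calculated, or it can be measured as the intercept of
a linear fit in $\sin^2\theta$. No expansion in $\kappa_iR$ has been made
so far.

The slope simplifies when $\kappa_iR\ll1$, which is the small skewness
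domain. Inserting Eq.~(\ref{key}), the integrand of Eq.~(\ref{STfull})
becomes
\begin{equation}
g_2\,\vv E_1^2\,\re h_2
+g_2\,\re(E_{1+}^2n_{2-}^2)\,\re h_{T2}
+g_1\,(\vv E_2\cdot\vv E_1)\,\re(h_2+h_{T2}),
\label{three}
\end{equation}
where we used that $\vv E_2$ is parallel to $\vv n_2$. The point $\vv x$
lies inside nucleus 2. It therefore lies outside nucleus 1, where
$g_1=-\kappa_1^2V_1$. Integrating over the direction of $\vv b$ amounts to
averaging over the circle of radius $r$ around $\vv x_2$. We denote this
average by $\langle\;\rangle_\circ$, and the average over the enclosed
disk by $\langle\;\rangle_\bullet$. On this disk $K_0<K_1$ implies
\begin{equation}
0\le\nabla^2V_1^2=2\vv E_1^2+2\kappa_1^2V_1^2\le4\vv E_1^2 .
\label{lap}
\end{equation}

The third term of Eq.~(\ref{three}) is the interference between the two
ions. The divergence theorem gives
\begin{equation}
\langle g_1\,\vv n_2\cdot\vv E_1\rangle_\circ
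=\tfrac12\kappa_1^2\,\partial_r\langle V_1^2\rangle_\circ
=\tfrac14\kappa_1^2\,r\,\langle\nabla^2V_1^2\rangle_\bullet .
\end{equation}
Since $r|\vv E_2|\sim R^2\rho_2$, Eq.~(\ref{lap}) shows that this term is
of order $\kappa_1^2R^2$ relative to the first.

The second term contains gluon transversity. Put the origin at $\vv x_2$
and integrate the identity
$\partial_-(x_-E_{1+}^2)=2g_1x_-E_{1+}=\kappa_1^2\,x_-\partial_+V_1^2$
over the disk. With $\partial_+x_-=2$ one finds
\begin{equation}
\langle E_{1+}^2n_{2-}^2\rangle_\circ
=\kappa_1^2\big(\langle V_1^2\rangle_\circ
-\langle V_1^2\rangle_\bullet\big).
\end{equation}
By Eq.~(\ref{lap}) the difference in brackets is of order
$r^2\vv E_1^2$, so that this term is also suppressed by $\kappa_1^2R^2$.

In the first term $g_2$ differs from $\rho_2$ at relative order
$\kappa_2^2R^2\ln(1/\kappa_2R)$. Up to corrections of these orders we thus
arrive at
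\begin{equation}
\boxed{\;S_T=\int d^2r\;N_1(r)\,\rho_2(r)\,\re h_2(r)
+(1\leftrightarrow2)\;}
\label{ST}
\end{equation}
where $N_1(r)=\int d^2b\;\Gamma(b)\,I_1$ is the ordinary flux from ion 1
at a distance $r$ from the centre of ion 2. The transverse momentum and
the polarization of the photons have been kept throughout, yet neither
appears in the result. The argument holds at each value of $b$, however
close the nuclei pass.

The flux varies little over the target, see Eq.~(\ref{N}). If we neglect
this variation,
\begin{equation}
S_T\simeq\frac{N_1}{4\pi}\int d\vD^2\;F_2(t)\;
\tau_2\,\re\mathcal H_2(\tau_2,t,Q'^2)+(1\leftrightarrow2),
\label{STt}
\end{equation}
where the subscripts label the ions. For identical ions at $Y=0$ the two
terms are equal. Away from $Y=0$ they probe different skewness. They can
then be separated with two neutron classes that have different ratios
$N_1/N_2$, as is done for vector mesons \cite{neutrons}.

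\subsection{Dependence on the pair momentum}

Equation (\ref{key}) also determines the asymmetry at fixed $q$. Consider
identical ions at $Y=0$ and $q\gg\kappa$. In this subsection we omit the
Coulomb term, $\mathcal H_T$, and the $\kappa^2$ term in
Eq.~(\ref{gauss}). Then
\begin{equation}
\vv G=\rho_2\vv E_1+\rho_1\vv E_2,\qquad
\vv T=\sin^2\theta\,(h_2\vv E_1+h_1\vv E_2).
\end{equation}
Define $\lambda(t)=\tau\mathcal H(t)/F(t)$. The relation
$\tilde{\vv T}=\lambda(-q^2)\sin^2\theta\;\tilde{\vv G}$ holds in two
situations. If the Compton amplitude has the shape of the charge density,
$\lambda$ is constant and the relation holds for every $b$. For arbitrary
shapes it holds when $b\gg R$, away from the zeros of $F$. In that case
each field is uniform over the opposite nucleus, and $\tilde{\vv G}$ and
$\tilde{\vv T}$ share the factor
$\vv E_1(\vv x_2)\,(e^{-i\vv q\cdot\vv x_2}-e^{-i\vv q\cdot\vv x_1})$.

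Using $\tilde G_\pm=iq_\mp\tilde B_\pm$, we find in both situations
\begin{equation}
\tilde w_\pm=\tilde B_\pm
\left[1-\lambda\,\frac{q\sin\theta}{4Q'}\,e^{\pm i\varphi}\right].
\end{equation}
After averaging over the direction of $\vv b$, reflection symmetry makes
$\tilde B_+\tilde B_-^*e^{-4i\varphi_q}$ real. The BH distribution is then
$d\sigma_0\,(1+a_4\cos4\varphi)$, with the known modulation $a_4$
\cite{BW}. Equation (\ref{xs}) gives for the odd part
\begin{equation}
d\sigma_{\rm odd}=d\sigma_0\;a_1\,(\cos\varphi+a_4\cos3\varphi),\qquad
a_1=-\frac{q\sin\theta}{2Q'}\,\re\lambda(-q^2).
\label{harm}
\end{equation}
The fixed target formula (\ref{a1fixed}) thus survives, with the
unobservable recoil replaced by the measured pair momentum, and $a_1$ does
not depend on $\Gamma$.

With an unpolarized beam, a $\cos3\varphi$ term signals photon helicity
flip \cite{TCS}. Linear polarization generates such a term without any
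flip \cite{GPW}. Equation (\ref{harm}) fixes its coefficient to be
$a_3=a_1a_4$, which must be subtracted in a search for gluon transversity.

\section{Lead and proton targets}

For an estimate we treat lead as a uniform sphere with $R=7.1$~fm, and we
take $\Gamma=1$ for $b>2R$ and a constant $\lambda$. At $\gamma=2700$,
$Y=0$ and $Q'^2=5\gev^2$ one has $\kappa R=0.015$, and $\tau$ per nucleon
is $4\times10^{-4}$. The circular average of $1/r_1^2$ is $1/(b^2-r^2)$,
so that
\begin{equation}
N(r)=\frac{Z^2\alpha}{\pi}\Big[2L_1-\ln\Big(1-\frac{r^2}{4R^2}\Big)\Big],
\qquad L_1=\ln\frac{e^{-\gamma_E}}{\kappa R}-\frac12\simeq3.1 .
\label{N}
\end{equation}
The term depending on $r$ is below $5\%$, and we drop it. In $\mathcal L$
we also omit the veto, which matters at the level of ten per cent. Then
$\mathcal L=(2Z^2\alpha L_0/\pi)^2$, with
\begin{equation}
L_0=L_1+\ln2+\int_0^1\frac{dx}{2x}\big[1-(1-x)^{3/2}\big]^2\simeq4.2 .
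\end{equation}
Using $\int d^2r\,\rho^2=9Z^2/8\pi R^2$, the sum rule gives
\begin{equation}
\langle\delta\rangle_{TCS}=-\frac{9L_1}{8L_0^2R^2}\,\re\lambda\,\sin^2\theta
\simeq-150\mev^2\;\re\lambda\,\sin^2\theta .
\end{equation}

In the window of Ref.~\cite{PSW}, $4.5<Q'^2<5.5\gev^2$ and
$\pi/4<\theta<3\pi/4$, Eq.~(\ref{rate}) yields $d\sigma/dY\simeq0.2$~mb
and $\langle\sin^2\theta\rangle=0.78$. Parseval's identity and
Eq.~(\ref{key}) give $\langle q^2\rangle=9L_1/2L_0^2R^2\simeq(25\mev)^2$.
The variance of $\delta$ is
$\frac12\langle q^2\rangle Q'^2\langle\sin^2\theta\rangle$. If $S_C$ is
subtracted by calculation, a sample of $N_{\rm ev}$ pairs determines
$\re\lambda$ with the statistical error
\begin{equation}
\frac{2\sqrt2\,Q'}
{\sqrt{N_{\rm ev}\langle q^2\rangle\langle\sin^2\theta\rangle}}
\simeq\frac{290}{\sqrt{N_{\rm ev}}}.
\end{equation}
For an ideal detector this is $0.2$ with $10$~nb$^{-1}$ in one unit of
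rapidity.

The expected signal depends on the GPDs. At lowest order and without
skewness enhancement, $\tau|\mathrm{Im}\,\mathcal H|$ per nucleon is about
$2\pi$ times the deep inelastic structure function, which is close to one
here. With $A/Z=2.5$ and a shadowing factor of $0.7$ one gets
$|\lambda|\sim10$. A real part of $20\%$ then corresponds to
$|\re\lambda|\sim2$, and to $|a_1|\sim2\%$ at $q=50\mev$. These values are
only illustrative, because loop corrections to the real part are large
\cite{NLO}.

To gauge the Coulomb term, consider the part
$\rho_2\vv E_1^2\,\re c_2$ of Eq.~(\ref{SC}), which has the same form as
Eq.~(\ref{ST}). By Eq.~(\ref{bound}) it shifts $\re\lambda\,\sin^2\theta$
by at most $\frac{4\pi^2}{3}Z\alpha\,\kappa R\simeq0.12$. This bound is
$25$ times larger at RHIC energy, and it grows like $e^{|Y|}$ for one of
the two ions. In those cases the separation (\ref{main}) becomes
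important.

The Compton part of the derivation also applies to an unpolarized proton
in $p$Pb collisions, provided that $P$ is large compared with the inverse
proton radius. At $\tau\ll1$ the proton's $V$ and $\hat h$ are matrices in
helicity space, and the same spin-flip structure multiplies the Pauli form
factor and the Compton form factor $\mathcal E$. Equation (\ref{key})
remains true. Averaging over helicities replaces the product of form
factors in Eq.~(\ref{STt}) by the combination familiar from
Ref.~\cite{TCS},
\begin{equation}
F_{\rm Dirac}\,\re\mathcal H-\frac{t}{4M^2}\,F_{\rm Pauli}\,\re\mathcal E .
\end{equation}
The proton need not be detected.

The sum rule gives access to the real part of the amplitude only, and
several experimental effects remain to be studied. Photon radiation from
the leptons cannot make the BH cross section asymmetric, by the charge
conjugation argument of Section~2. It does broaden the distribution in
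$q$, so that Eq.~(\ref{harm}) has to be folded with it. A random smearing
of $\vv q$ with zero mean leaves $\langle\delta\rangle$ unchanged but
increases its statistical error. Incoherent scattering must be subtracted,
or removed by a cut on $q$ at several times $1/R$. Finally, the
illustrative signal above is a mean difference of about $0.1\mev$ between
the transverse momenta of the two leptons. Charge dependent biases of the
momentum scale must therefore be kept well below $10^{-4}$, for instance
by reversing the magnetic field.

\end{document}
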